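\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{enumerate}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hf}[2]{(#1\,|\,#2)}

\begin{document}

\title{Consistent digital line segments in dimension three\\ with sublinear error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In this article, we construct a system of consistent digital line segments in
$\Z^3$ in which the segment between two points at distance $N$ stays within
$O(N^{1-\delta})$ of the Euclidean segment, for an absolute constant
$\delta>0$. Logarithmic error is attained in the plane, but the systems known in
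dimension three have linear error. As in the Christoffel graphs of Labb\'e and
Reutenauer, each step is chosen by comparing with a threshold a label read on a
circle. When the threshold passes a label, one step flips and the rest of the
line is translated. We use these flips to turn one ordering of the steps
gradually into another. This allows the constructions in the eight octants to
agree on their common faces.
\end{abstract}

\section{Introduction}

This article belongs to the study of digital straight lines. We look for a way
of joining every two points of $\Z^3$ by a lattice path so that a piece of a
segment is again a segment and every segment can be prolonged. Such a family of
paths is called a \emph{consistent digital segment system}. Its \emph{error} is
the Hausdorff distance between a path and the Euclidean segment with the same
ends, as a function of the length $N$ of the path.

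Digital segments obtained by rounding are surveyed in \cite{KR04}. They have
bounded error, but two of them may meet in a disconnected set. Consistent
systems were considered by Luby \cite{Lub88} and by Chun, Korman, N\"ollenburg
and Tokuyama \cite{CKNT09}, whose axioms we use. The latter obtained error
$O(\log N)$ in every dimension for the segments issued from one fixed point, and
showed that this is optimal in the plane. Christ, P\'alv\"olgyi and
Stojakovi\'c \cite{CPS12} reached error $O(\log N)$ for all pairs of points of
$\Z^2$, by sorting the steps of a path according to a total order on $\Z$.
Planar systems were further studied in \cite{CG15,CG16}.

The problem in higher dimension was left open in \cite{CPS12}. The planar method
works inside one orthant, but adjacent orthants then disagree on their common
face. Chiu and Korman \cite{CK18} determined the total orders for which the
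method gives a full system in dimension $d\geq3$, and the resulting systems have
linear error. Chiu, Korman, Suderland and Tokuyama \cite{CKST22} proved the
lower bound $\Omega((\log N)^{1/(d-1)})$. To our knowledge, it has remained open
whether any system in $\Z^3$ has error $o(N)$.

In this article, we show that such a system exists. The main result is
Theorem~\ref{thm:main}, which gives error $O(N^{1-\delta})$. The exponent
$\delta=10^{-17}$ is very small and we have not tried to optimize it. We do not
reach logarithmic error, and the question remains open for $d\geq4$.

Our construction has features in common with the Christoffel graphs of Labb\'e and Reutenauer
\cite{LR15}. They label the lattice through a homomorphism to a cyclic group,
order the group by cutting it at zero, and select the edges from their labels.
Moving the cut by one label is then both a flip and a translation. A similar
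mechanism appears here in two ways. First, a flip
translates one part of a line with respect to the other, so that the relative
order of steps on opposite sides of it may be changed without breaking
consistency (Lemma~\ref{lem:flip}). Second, labels given by a homomorphism have
few differences (Lemma~\ref{lem:rotation}), so that there are enough flips for
all the changes we need. The selection of paths by sorting is taken from
\cite{CPS12}, and the special role of parity already appears in \cite{CK18}.

Section~\ref{sec:background} recalls the axioms and the planar method. The
labels are defined in Section~\ref{sec:labels}. In Section~\ref{sec:reorder}, we
use flips to pass from one order to another. The segments of one octant are
constructed in Section~\ref{sec:octant}, and the octants are assembled in
Section~\ref{sec:main}. An equidistribution estimate is proved in the appendix,
Section~\ref{sec:appendix}. All implied constants are absolute.

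\section{Digital segments and Christoffel words}\label{sec:background}

\subsection{Consistent digital segments}

A \emph{lattice path} is a sequence of distinct points of $\Z^d$ whose
successive differences are of the form $\pm e_i$.

\begin{definition}[Consistent system]
A \emph{consistent digital segment system} assigns to all $p,q\in\Z^d$ a set
$S(p,q)\subset\Z^d$ such that:
\begin{enumerate}[\rm(S1)]
\item $S(p,q)$ is the set of points of a lattice path from $p$ to $q$;
\item $S(p,q)=S(q,p)$;
\item if $r\in S(p,q)$, then $S(p,r)\subseteq S(p,q)$;
\item there is $r\notin S(p,q)$ such that $S(p,q)\subset S(p,r)$;
\item if $p_i=q_i$, then all points of $S(p,q)$ have this $i$-th coordinate.
\end{enumerate}
\end{definition}

The situation in the plane is described by the following result \cite{CPS12}.

\begin{theorem}[Christ, P\'alv\"olgyi, Stojakovi\'c]\label{thm:plane}
There is a consistent digital segment system in $\Z^2$ with error $O(\log N)$.
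\end{theorem}

\subsection{Sorted words}

Consider a word on two letters $a,b$ whose positions form a finite set with a
total order $\prec$. We say that the word is \emph{sorted by $\prec$ with $a$
first}, or \emph{with $b$ last}, if every position of $a$ precedes every
position of $b$. For example, give the positions $n=0,\ldots,12$ the labels
$5n\bmod 13$ and order them by their labels. The sorted word with eight letters
$a$ is the Christoffel word $aabaababaabab$; see \cite{BLRS08,LR15}.

\begin{lemma}\label{lem:sorted}
\begin{enumerate}[\rm(i)]
\item There is exactly one sorted word with a prescribed number of letters $a$.
\item The restriction of a sorted word to a set of positions is sorted.
\item If a position is added and the order is extended to it, then every sorted
word extends to a sorted word.
\end{enumerate}
\end{lemma}

\begin{proof}
The positions of $a$ form an initial segment of the order, which gives (i) and
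(ii). For (iii), put $a$ at the new position if it precedes some position of
$a$, and $b$ otherwise.
\end{proof}

In Theorem~\ref{thm:plane}, the step leaving $(x,y)$ in a path of positive slope
has position $x+y$, and the paths are the sorted words. In $\Z^3$, the natural
position of a step is $x+y+z$ in one octant and $x+y-z$ in the next. On a
horizontal plane these differ by a translation which depends on the plane. This
is the disagreement that we have to overcome.

\section{Labels}\label{sec:labels}

Our labels are the images of four slow walks on $\Z$ under the homomorphism
$k\mapsto k\alpha$ from $\Z$ to $\R/\Z$, where
\[
\alpha=\sqrt2/100 .
\]
We cut the circle at zero and identify it with $[0,1)$. The fractional part of
$x$ is denoted by $\{x\}$ and its distance to $\Z$ by $\Vert x\Vert$. The
\emph{label} of $n$ for a map $h:\Z\to\Z$ is
\[
\bar h(n)=\{\alpha h(n)\}.
\]

\subsection{The walks $W$, $V$, $X$ and $Y$}

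Let $L_j=2^{10^j}$ for $j\geq0$, so that $L_{j+1}=L_j^{10}$. Each walk has two
parameters $b$ and $d$:
\[
\begin{array}{c|cccc}
 & W & V & X & Y\\ \hline
b & 4 & 9 & 18 & 19\\
d & 1 & 6 & 11 & 11
\end{array}
\]
Its \emph{levels} are the integers $b,b+4,b+8,\ldots$ No level belongs to two
walks. For a level $j$, put $H_j=L_{j-d}$. Let $T_j:\Z\to\Z$ have period $2H_j$
and take the values
\[
0,\,1,\,\ldots,\,H_j-1,\,H_j-1,\,\ldots,\,1,\,0
\]
at $0,1,\ldots,2H_j-1$. We put $p_j(n)=T_j(\lfloor n/L_j\rfloor)$, and the walk
is the sum of the $p_j$ over its levels. It is a digit sum of the kind given by
reflected Gray codes. The sum is finite at each $n$, since $p_j$ vanishes on
$[-L_j,L_j)$.

The period $2H_jL_j$ of $p_j$ is a power of two and is at most $L_j^2$. An
interval between two successive multiples of it is called an \emph{aligned
period} of level $j$. The next lemma bounds the speed of the walks from above
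and from below.

\begin{lemma}\label{lem:speed}
Let $h$ be one of the four walks, with parameters $b,d$.
\begin{enumerate}[\rm(i)]
\item We have $|h(n)-h(n-1)|\leq1$ for all $n$.
\item If $|h(n)-h(n')|=k\geq2$ and $L_j\leq|n-n'|<L_{j+1}$, then $j\geq b$ and
$k\leq2L_{j-d}$.
\item If $j\geq b+4$, then $h$ takes at least $L_{j-4-d}$ consecutive values on
any interval containing at least $L_j/2$ integers.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The term $p_i$ changes between $n-1$ and $n$ only if $L_i$ divides $n$, and
then by at most one. In this case $n$ is a multiple of the periods of all lower
levels, whose terms vanish at both $n-1$ and $n$. Hence at most one term changes.

(ii) At most one step between $n$ and $n'$ ends at a multiple of $L_{j+1}$. So
the levels above $j$ contribute at most $1$ to $k$, and $j\geq b$. The other
levels contribute at most $\sum_{i\leq j}(H_i-1)\leq2L_{j-d}-1$.

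(iii) Take a level $i$ of $h$ with $j-4\leq i<j$. The interval contains an
aligned period of level $i$, on which the higher terms are constant. At the
multiples of $L_i$ the lower terms vanish. At these points $h$ takes
$H_i\geq L_{j-4-d}$ consecutive values.
\end{proof}

\subsection{Differences of labels}

A difference of labels depends only on the difference of the arguments and on
whether the cut is crossed. This is the alternative between an edge and a
nonedge in a Christoffel graph.

\begin{lemma}\label{lem:rotation}
\begin{enumerate}[\rm(i)]
\item If $|x-x'|=k$ with $x,x'\in\Z$, then $|\{\alpha x\}-\{\alpha x'\}|$ is
$\{k\alpha\}$ or $1-\{k\alpha\}$.
\item We have $\Vert r\alpha\Vert\geq10^{-4}/|r|$ for every integer $r\neq0$.
\item Let $Q\geq1$ be an integer. If $x$ runs through more than $2\cdot10^4Q^2$
consecutive integers, then $\{\alpha x\}$ visits every open subinterval of
$[0,1]$ of length at least $1/Q$.
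\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate. For (ii), let $r>0$ and let $s$ be the integer nearest to
$r\alpha$. Then
\[
|r\alpha-s|=\frac{|2r^2-10^4s^2|}{100\,(r\sqrt2+100s)}
\geq\frac1{100\,(2\sqrt2\,r+50)}\geq\frac{10^{-4}}r .
\]
For (iii), Dirichlet's theorem gives $1\leq r\leq Q$ with
$\Vert r\alpha\Vert<1/Q$. Adding $r$ to $x$ repeatedly moves $\alpha x$ along
the circle by steps shorter than $1/Q$. By (ii), a full turn takes at most
$10^4r$ steps, during which $x$ increases by at most $10^4Q^2$.
\end{proof}

\subsection{Valleys and delays}

Let $h\in\{W,V\}$ have first level $b$. An integer $v$ is a \emph{valley} of $h$
if $\bar h(v)<\alpha$ and if, walking away from $v$ in either direction, $h$ is
nondecreasing during the first $70L_b$ steps and gains at least $69$ in these
steps. We put $G=L_{14}$, so that $70L_b<G$. Note that
\[
9/10<69\alpha<70\alpha<1<71\alpha .
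\]

\begin{lemma}\label{lem:valley}
Let $h\in\{W,V\}$.
\begin{enumerate}[\rm(i)]
\item Any $G$ consecutive integers contain a valley, and any $2G$ consecutive
integers contain one whose label exceeds $9/10$.
\item Let $v$ be a valley, let $J\subseteq[1/10,9/10]$ be an open interval of
length at least $1/10$, and suppose that $\bar h(n)\geq\sup J$. Then some
integer between $v$ and $n$ has its label in $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Walking away from a valley, the label starts below $\alpha$ and increases by $0$
or $\alpha$ at each step until it exceeds $9/10$, which takes at most $70L_b$
steps. Since $\alpha<1/10$, it enters $J$ before it reaches $\sup J$. This
proves (ii), and shows that the second assertion of (i) follows from the first.

Any $G$ consecutive integers contain an aligned period of level $b+4$. Cut it
into blocks of length $L_{b+4}$. On each block, $h-p_b$ is constant, and the
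midpoint of the block is a multiple of the period of $p_b$. As $H_b\geq71$, each
midpoint satisfies the monotonicity condition of a valley. At these midpoints
$h$ takes $H_{b+4}\geq71$ consecutive values, so one of them has label less than
$\alpha$.
\end{proof}

Let $\nu_h(n)$ be the largest valley of $h$ smaller than $n$. Thus
$n-G\leq\nu_h(n)<n$. For a walk $w$, the \emph{delayed walk} $w^h=w\circ\nu_h$
can change between $n$ and $n+1$ only if $n$ is a valley of $h$.

\begin{definition}[Basic sequences, copies]
The \emph{basic sequences} are $W$, $V$, $X^W$, $Y^W$ and $X^V$. For a basic
sequence $g$, the total order $\prec_g$ on $\Z$ compares the labels $\bar g(n)$
and breaks ties by the usual order.

A \emph{copy} of $g$ is a map $A:\Z\to[0,1]$ together with a total order
$\prec_A$ on $\Z$, obtained from an isometry $\iota(n)=\pm n+c$ of $\Z$ in one
of two ways. Either $A=\bar g\circ\iota$ and $\prec_A$ is the pullback of
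$\prec_g$ by $\iota$, or $A=1-\bar g\circ\iota$ and $\prec_A$ is the reverse of
this pullback.
\end{definition}

In both cases, $A(n)<A(n')$ implies $n\prec_An'$. Basic sequences will be used
three at a time. We say that $(h,g,f)$ is a \emph{triple} if it is one of
\[
(W,X^W,V),\qquad(V,X^V,Y^W),\qquad(W,Y^W,X^W).
\]
In a triple, $g$ is delayed by $h$. Moreover, if $w$ is the walk underlying $f$
or $g$, then its parameters and those of $h$ satisfy
\begin{equation}\label{eq:slower}
b_w\geq b_h+4\qquad\text{and}\qquad d_w\geq d_h+5 .
\end{equation}

\subsection{Staircases}

Let $h\in\{W,V\}$. A \emph{staircase} is a map $a$ from an interval
$\{n_0,\ldots,n_1\}$ to $\Z$ whose increments $a(n+1)-a(n)$, for
$n_0\leq n<n_1$, form a word on $\{0,1\}$ sorted by $\prec_h$ with $0$ first.
The integers $n_0,\ldots,n_1$ are its \emph{sites}. The \emph{edge} $n$ joins
the sites $n$ and $n+1$ and has label $\bar h(n)$. It is \emph{flat} if its
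increment is $0$ and \emph{rising} otherwise.

A threshold $\theta\in[0,1]$ is \emph{admissible} for $a$ if the flat edges have
labels at most $\theta$ and the rising edges have labels at least $\theta$. It
is then admissible for every restriction of $a$ to a subinterval.

An \emph{$h$-line} with threshold $\theta$ is a map $a:\Z\to\Z$ with increments
in $\{0,1\}$ for which there is $n_*\in\Z\cup\{-\infty\}$ such that the edge $n$
is flat exactly when
\[
\bar h(n)<\theta,\qquad\text{or}\qquad\bar h(n)=\theta\text{ and }n\leq n_* .
\]
Every staircase extends to an $h$-line with an admissible threshold. Indeed, one
takes for $n_*$ its last flat edge in the order $\prec_h$ and for $\theta$ the
label of this edge, or $n_*=-\infty$ and $\theta=0$ if there is no flat edge.

The following estimate controls the error. Its proof is postponed to
Section~\ref{sec:appendix}. From now on, $\delta=10^{-17}$.

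\begin{proposition}\label{prop:equi}
Let $I$ be an interval of $m\geq1$ integers.
\begin{enumerate}[\rm(i)]
\item If $g$ is a basic sequence and $\lambda\in[0,1]$, then the number of
$n\in I$ with $\bar g(n)<\lambda$ is $\lambda m+O(m^{1-\delta})$. The same holds
for $\bar g(n)\leq\lambda$.
\item Let $(h,g,f)$ be a triple, $A$ a copy of $f$, and $a$ an $h$-line with
threshold at most $9/10$. If $\Pi$ is an open or closed half-plane, then the
number of $n\in I$ with $(A(a(n)),\bar g(n))\in\Pi$ is
$m\cdot\operatorname{area}(\Pi\cap[0,1]^2)+O(m^{1-\delta})$.
\end{enumerate}
\end{proposition}

\section{Flips allow reordering}\label{sec:reorder}

In this section, we fix a triple $(h,g,f)$ and a copy $A$ of $f$. We want to
order the sites of each staircase in a way that is preserved by restriction. The
order has to be given by $A(a(n))$ when all edges are rising, and by $\bar g(n)$
when all edges are flat. We interpolate between the two as the threshold grows.

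When the threshold passes the label of an edge, this edge flips from rising to
flat, and the part of the line beyond it is translated by one unit. Two points
on opposite sides of the edge which lay on a common line no longer do. We record
this in the following form.

\begin{lemma}\label{lem:flip}
If $\theta_1<\theta_2$ are both admissible for a staircase, then none of its
edges has a label in $(\theta_1,\theta_2)$.
\end{lemma}

\begin{proof}
Flat edges have labels at most $\theta_1$, and rising edges have labels at least
$\theta_2$.
\end{proof}

Two sites may therefore exchange their order, provided that an edge between them
flips at that moment. To arrange this, we let the interpolation pause at every
parameter where an exchange can occur. For $k\geq1$, let
\[
D_k=\bigl\{\,\{i\alpha\},\,1-\{i\alpha\}\;:\;1\leq i\leq k\,\bigr\},\qquad
\Theta_k=\Bigl\{\frac u{u+v}\;:\;u,v\in D_k\Bigr\}\subset(0,1).
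\]
Then $\Theta_1=\{\alpha,1/2,1-\alpha\}$ and $|\Theta_k|\leq4k^2$. We define a
probability measure $\omega$ on $[0,1]$ as follows. Put mass $1/10$ at each of
the five points of $\{0,1\}\cup\Theta_1$. For each $k\geq2$, add a mass
$1/(2k(k-1))$ spread uniformly over $\Theta_k$. Thus
\begin{equation}\label{eq:mass}
\omega(\{t\})\geq\frac1{8k^4}\qquad\text{for }t\in\Theta_k,\ k\geq2 .
\end{equation}
For $\theta\in[0,1]$, let
\[
\tau(\theta)=\min\{t\in[0,1]:\omega([0,t])\geq\theta\}.
\]
The function $\tau$ is nondecreasing. It equals $0$ on $[0,1/10]$ and $1$ on
$(9/10,1]$. For $t\in(0,1)$, the open interval
\[
J_t=\bigl(\omega([0,t)),\,\omega([0,t])\bigr)
\]
has length $\omega(\{t\})$ and is contained in $[1/10,9/10]$. If
$\tau(\theta_1)<t<\tau(\theta_2)$, then $J_t\subseteq(\theta_1,\theta_2)$.

The \emph{value} of a site $n$ of a staircase $a$ at the threshold $\theta$ is
\[
U_\theta(n)=(1-\tau(\theta))\,A(a(n))+\tau(\theta)\,\bar g(n).
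\]
The next lemma says that the pauses are long enough.

\begin{lemma}\label{lem:nocrossing}
Let $a$ be a staircase with end sites $n_0<n_1$. The difference
$U_\theta(n_1)-U_\theta(n_0)$ does not take both a positive and a negative value
as $\theta$ runs through the admissible thresholds of $a$.
\end{lemma}

\begin{proof}
Suppose that it has opposite signs at admissible thresholds $\theta_1<\theta_2$.
Then
\[
\Delta_f=A(a(n_1))-A(a(n_0))\qquad\text{and}\qquad
\Delta_g=\bar g(n_1)-\bar g(n_0)
\]
are nonzero and of opposite signs, and $t=|\Delta_f|/(|\Delta_f|+|\Delta_g|)$
satisfies $\tau(\theta_1)<t<\tau(\theta_2)$. Hence
$J_t\subseteq(\theta_1,\theta_2)$. By Lemma~\ref{lem:flip}, it suffices to find
an edge of $a$ with label in $J_t$.

Write $A=\bar f\circ\iota$ or $A=1-\bar f\circ\iota$, and let
\[
k=\max\bigl(\,|f(\iota(a(n_1)))-f(\iota(a(n_0)))|,\ |g(n_1)-g(n_0)|\,\bigr).
\]
By Lemma~\ref{lem:rotation}(i), we have $t\in\Theta_k$.

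Suppose first that $k=1$. Then $J_t$ has length at least $1/10$. Since
$\Delta_g\neq0$, some edge of $a$ is a valley of $h$. Since $\Delta_f\neq0$,
some edge of $a$ is rising, and its label is at least $\theta_2\geq\sup J_t$.
Lemma~\ref{lem:valley}(ii) gives an edge between these two with label in $J_t$.

Suppose now that $k\geq2$, and let $m=n_1-n_0$. We have $k=|w(x)-w(x')|$, where
$w$ is the walk underlying $f$ or $g$. Here $|x-x'|\leq m$ if $w=V$, and
$|x-x'|\leq m+G$ if $w\in\{X,Y\}$. Let $j$ be such that
$L_j\leq|x-x'|<L_{j+1}$. By Lemma~\ref{lem:speed}(ii),
\[
j\geq b_w\qquad\text{and}\qquad k\leq2\Lambda,\quad\text{where }
\Lambda=L_{j-d_w}\geq L_3 .
\]
As $L_{18}\geq2G$, we have $m\geq L_j/2$ in all cases. By \eqref{eq:slower} and
Lemma~\ref{lem:speed}(iii), the walk $h$ takes at least
\[
L_{j-4-d_h}\geq\Lambda^{10}>2\cdot10^4\,(8k^4)^2
\]
consecutive values on the $m$ edges of $a$. By \eqref{eq:mass} and
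Lemma~\ref{lem:rotation}(iii), one of these edges has its label in $J_t$.
\end{proof}

We can now construct the orders.

\begin{proposition}\label{prop:orders}
There is a total order $<_a$ on the sites of each staircase $a$ such that:
\begin{enumerate}[\rm(i)]
\item if $a'$ is the restriction of $a$ to a subinterval, then $<_{a'}$ is the
restriction of $<_a$;
\item if $\theta$ is admissible for $a$ and $U_\theta(n)<U_\theta(n')$, then
$n<_an'$;
\item if all edges of $a$ are flat, then $<_a$ is the restriction of $\prec_g$;
\item if all edges of $a$ are rising, then $n<_an'$ if and only if
$a(n)\prec_Aa(n')$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on the number of edges, the case of a single site being
trivial. Let $a$ have end sites $n_0<n_1$. The two staircases obtained by
deleting one end site are already ordered, and their orders agree on the
interior sites. We must extend both to a total order. Then (i) holds, and (ii)
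only needs to be checked for the pair $\{n_0,n_1\}$.

1. All edges are flat. We take the order in (iii), which extends the two given
orders. As $a$ is constant, $U_\theta(n)<U_\theta(n')$ implies
$\bar g(n)<\bar g(n')$, whence (ii).

2. All edges are rising. We take the order in (iv), which again extends the two
given orders. The threshold $0$ is admissible and $U_0(n)=A(a(n))$. If
$A(a(n_0))\neq A(a(n_1))$, then (ii) follows from Lemma~\ref{lem:nocrossing}.
If $A(a(n_0))=A(a(n_1))$, we claim that $U_\theta(n_0)=U_\theta(n_1)$ for every
admissible $\theta$. This is clear when $\bar g(n_0)=\bar g(n_1)$. Otherwise
some edge is a valley. This edge is rising, so $\theta<\alpha$ and
$\tau(\theta)=0$, which proves the claim.

3. Both kinds of edges occur. Each of $n_0,n_1$ has a prescribed place among the
interior sites. If the places differ, there is a unique common extension, and in
it some interior site $n$ lies between $n_0$ and $n_1$. For every admissible
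$\theta$, the induction hypothesis shows that $U_\theta$ is nondecreasing along
these three sites taken in order. This gives (ii). If the places are the same,
then both relative orders of $n_0$ and $n_1$ give a common extension. By
Lemma~\ref{lem:nocrossing}, one of them satisfies (ii).
\end{proof}

\section{Segments in one octant}\label{sec:octant}

In this section, we consider the paths of $\Z^3$ with steps $e_1,e_2,e_3$, which
we call the \emph{letters} $1,2,3$. The step leaving $u=(u_1,u_2,u_3)$ has
\emph{time} $u_1+u_2+u_3$. It is \emph{even} or \emph{odd} according to its
time. Its \emph{index} is the integer $n$ such that the time is $2n$ or $2n+1$.

\subsection{Half-faces}

For distinct letters $i,j$, the \emph{half-face} $\hf ij$ is the set of paths
that use only these two letters and in which
\[
\text{all even steps are $i$, if $i<j$;}\qquad
\text{all odd steps are $i$, if $i>j$.}
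\]
The steps of the other parity are \emph{free}. Thus $\hf ij$ corresponds to the
half of a face of the octant next to the $i$-th axis.

A \emph{rule} on $\hf ij$ requires the free steps to be sorted. A \emph{direct}
rule sorts them by applying an order to their index $n$. A \emph{skew} rule
sorts them, with the smaller letter first, by applying the order of a copy of a
basic sequence to $n-u_k$. Here $k$ is the third letter and $u$ is the point
that the step leaves.

We fix a triple $(h,g,f)$ and two letters $s\in\{2,3\}$ and $s'\in\{1,2\}$.
Three half-faces receive direct rules:
\begin{itemize}
\item $\hf23$ is sorted by $\prec_h$ with $3$ first;
\item $\hf1s$ is sorted by $\prec_h$, with $s$ first if $s=3$ and last if $s=2$;
\item $\hf3{s'}$ is sorted by $\prec_g$, with $s'$ first if $s'=1$ and last if
$s'=2$.
\end{itemize}
The other three receive skew rules. On $\hf21$ the rule is given by a copy $A$
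of $f$. On $\hf1{5-s}$ and $\hf3{3-s'}$ it is given by any copies of basic
sequences. Our aim is to extend these six rules to the whole octant.

\subsection{The families $\cT_1$, $\cT_3$ and $\cR$}

We cut the triangle of directions into two triangles and a rhombus. Each piece
carries a family of paths, defined by a \emph{shape} and two successive
sortings.

\begin{definition}[The family $\cT_1$]
The shape is that all even steps are $1$. First, among the odd steps, the letter
$s$ is sorted against the two others as in the direct rule of $\hf1s$. Second,
the odd steps different from $s$ are sorted by the order and the positions
$n-u_s$ of the skew rule of $\hf1{5-s}$.
\end{definition}

\begin{definition}[The family $\cT_3$]
The shape is that all odd steps are $3$. First, among the even steps, the letter
$s'$ is sorted against the two others as in the direct rule of $\hf3{s'}$.
Second, the even steps different from $s'$ are sorted by the order and the
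positions $n-u_{s'}$ of the skew rule of $\hf3{3-s'}$.
\end{definition}

In the second sorting of $\cT_1$, the position $n-u_s$ increases by exactly one
from each sorted step to the next, because every odd step in between increases
both $n$ and $u_s$. The same is true in $\cT_3$.

\begin{definition}[The family $\cR$]
The shape is that even steps are $1$ or $2$ and odd steps are $2$ or $3$. First,
the odd steps are sorted by $\prec_h$ with $3$ first. If the even step of index
$n$ leaves $u$, put $a(n)=n-u_3$. Second, the even steps are sorted by the order
$<_a$ of Proposition~\ref{prop:orders}, with $1$ first.
\end{definition}

Here $a$ is indeed a staircase: its edge $n$ is flat if the odd step of index
$n$ is $3$, and rising if this step is $2$. The three families fit together as
follows.

\begin{lemma}\label{lem:overlap}
If a path belongs to one of $\cT_1,\cT_3,\cR$ and has the shape of another, then
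it belongs to that other family.
\end{lemma}

\begin{proof}
A word which uses a single letter is always sorted. Suppose that the path has
the shapes of $\cR$ and $\cT_1$. Its even steps are $1$ and its odd steps are
$2$ or $3$. Membership in either family then means that the odd steps are sorted
by $\prec_h$ with $3$ first.

Suppose that it has the shapes of $\cR$ and $\cT_3$. Its odd steps are $3$ and
its even steps are $1$ or $2$. The staircase has only flat edges. By
Proposition~\ref{prop:orders}(iii), membership in either family means that the
even steps are sorted by $\prec_g$ with $1$ first.

A path with the shapes of $\cT_1$ and $\cT_3$ alternates between $1$ and $3$,
and belongs to both.
\end{proof}

\begin{proposition}\label{prop:octant}
The family $\cO=\cT_1\cup\cR\cup\cT_3$ has the following properties.
\begin{enumerate}[\rm(i)]
\item Every subpath of a path of $\cO$ is in $\cO$, and every path of $\cO$ can
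be extended within $\cO$ by one step at either end.
\item If $u_i\leq v_i$ for $i=1,2,3$, then exactly one path of $\cO$ goes from
$u$ to $v$.
\item A path which uses only the letters $i,j$ is in $\cO$ if and only if it
lies in $\hf ij$ or $\hf ji$ and obeys the rule of this half-face.
\item If a path of $\cO$ goes from $u$ to $v$ in $N\geq1$ steps, then its
$\ell$-th point is $u+\frac\ell N(v-u)+O(N^{1-\delta})$, for $0\leq\ell\leq N$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Each of the three families is closed under taking subpaths, by
Lemma~\ref{lem:sorted}(ii) and Proposition~\ref{prop:orders}(i). We extend a
path within its own family. In $\cT_1$ and $\cT_3$, either the new step is
imposed by the shape, or we apply Lemma~\ref{lem:sorted}(iii) to the first
sorting and then, if needed, to the second. In $\cR$, a new odd step is chosen
by Lemma~\ref{lem:sorted}(iii) and leaves the staircase unchanged. A new even
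step adds one site to the staircase. By Proposition~\ref{prop:orders}(i) the
new order extends the old one, so Lemma~\ref{lem:sorted}(iii) applies again.

(ii) In each of the three shapes, every even letter is at most every odd letter.
The points $u,v$ determine the number of steps of each parity and the number of
occurrences of each letter. Hence they determine the multiset of even letters
and the multiset of odd letters. These fit at least one shape: if some even
letter exceeds $1$ and some odd letter is less than $3$, they fit the shape of
$\cR$. For each shape that they fit, two applications of
Lemma~\ref{lem:sorted}(i) give exactly one path of the corresponding family,
because the first sorting determines the order used in the second. By
Lemma~\ref{lem:overlap}, all these paths coincide.

(iii) Let $i<j$. If a path of $\cO$ uses only $i$ and $j$, then all its even
steps are $i$ or all its odd steps are $j$. So it lies in $\hf ij$ or $\hf ji$.
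The paths of $\hf12$ and $\hf13$ have the shape of $\cT_1$, those of $\hf31$ and
$\hf32$ have the shape of $\cT_3$, and those of $\hf21$ and $\hf23$ have the
shape of $\cR$. By Lemma~\ref{lem:overlap}, such a path is in $\cO$ exactly when
it is in this family. In each case one of the two sortings is vacuous and the
other is the rule of the half-face. For $\hf21$, this last fact is
Proposition~\ref{prop:orders}(iv).

(iv) Call a subset of a sequence of at most $N$ items \emph{regular} if there is
$\rho\in[0,1]$ such that, for every $\ell$, it contains
$\rho\ell+O(N^{1-\delta})$ of the first $\ell$ items. Complements and disjoint
unions of regular subsets are regular, and so is a regular subset of a regular
subset. It suffices to show that the steps carrying each letter form a regular
set. Since the steps of each parity are regular, we only have to show that each
sorting selects a regular subset of the steps to which it applies.

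The three first sortings, and the second sortings of $\cT_1$ and $\cT_3$, select
an initial or final segment of the order of a basic sequence, or of a copy, on
consecutive integers. Up to complementation, the selected set lies between the
set of labels less than some $\lambda$ and the set of labels at most $\lambda$.
It is regular by Proposition~\ref{prop:equi}(i).

It remains to consider the second sorting of $\cR$. Extend the staircase $a$ to
an $h$-line with an admissible threshold $\theta$. We may assume that the letter
$1$ occurs. Let $\lambda$ be the largest value of $U_\theta$ at a site carrying
it. By Proposition~\ref{prop:orders}(ii), the set of sites carrying $1$ lies
between $\{n:U_\theta(n)<\lambda\}$ and $\{n:U_\theta(n)\leq\lambda\}$. If
$\theta>9/10$, then $U_\theta=\bar g$ and Proposition~\ref{prop:equi}(i)
applies. If $\theta\leq9/10$, we apply Proposition~\ref{prop:equi}(ii) to the
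open and the closed half-plane bounded by the line
$(1-\tau(\theta))x+\tau(\theta)y=\lambda$.
\end{proof}

\section{Segments in all directions}\label{sec:main}

In this section, the coordinates of $\Z^3$ are $x,y,z$. Up to reversal, there
are four octants of directions $O_1,\ldots,O_4$. In each of them we choose
coordinates $(u_1,u_2,u_3)$ and the data of Section~\ref{sec:octant} according
to the following table.
\[
\begin{array}{c|c|c|c|c|c|c}
 & \text{signs} & (u_1,u_2,u_3) & (h,g,f) & s & s' & \text{direct half-faces}\\
\hline
O_1 & (+,+,+) & (x,\,y,\,z) & (W,X^W,V) & 2 & 1 & \hf yz,\ \hf xy,\ \hf zx\\
O_2 & (+,+,-) & (-z,\,y,\,x+1) & (V,X^V,Y^W) & 3 & 1 & \hf yx,\ \hf zx,\ \hf xz\\
O_3 & (+,-,-) & (x,\,-z,\,-y) & (W,X^W,V) & 3 & 1 & \hf zy,\ \hf xy,\ \hf yx\\
O_4 & (+,-,+) & (x,\,z,\,-y) & (W,Y^W,X^W) & 2 & 2 & \hf zy,\ \hf xz,\ \hf yz
\end{array}
\]
The last column lists $\hf23$, $\hf1s$ and $\hf3{s'}$, with each letter replaced
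by the name of its axis. The direct rules are now fixed, and the skew rules
remain to be chosen.

Any two of the four octants share one face. For the two faces in the $yz$-plane,
the paths of one octant are the reversals of those of the other, and we identify
a path with its reversal.

\begin{lemma}\label{lem:faces}
The skew rules can be chosen, as required in Section~\ref{sec:octant}, so that
any two octants have the same two half-faces, with the same rules, on their
common face.
\end{lemma}

\begin{proof}
We first compare the half-faces as sets of paths. Call a point even if $x+y+z$
is even. List the axes as $x,y,z$ for $O_1$ and $O_2$, and as $x,z,y$ for $O_3$
and $O_4$. If the axis $i$ is listed before the axis $j$, then the steps imposed
in $\hf ij$ are those which leave even points, and the steps imposed in $\hf ji$
are those which leave odd points. This is the definition for $O_1,O_3,O_4$. It
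also holds for $O_2$, where the order of the letters and the parity of time are
both reversed. Since $x$ is always listed first, the half-faces agree in the
$xy$-plane and in the $xz$-plane. On a common face in the $yz$-plane, the two
octants list $y,z$ in opposite orders and traverse the paths in opposite
directions. Reversing a step changes the parity of the point that it leaves, so
the half-faces agree there too.

Next, each half-face is direct for exactly one of its two octants. From the
table above, this octant is the following one.
\[
\begin{array}{c|c|c}
\text{face} & \text{first half} & \text{second half}\\ \hline
O_1,O_2 & \hf xy:\ O_1 & \hf yx:\ O_2\\
O_3,O_4 & \hf xy:\ O_3 & \hf yx:\ O_3\\
O_1,O_4 & \hf xz:\ O_4 & \hf zx:\ O_1\\
O_2,O_3 & \hf xz:\ O_2 & \hf zx:\ O_2\\
O_1,O_3 & \hf yz:\ O_1 & \hf zy:\ O_3\\
O_2,O_4 & \hf yz:\ O_4 & \hf zy:\ O_4
\end{array}
\]
Let a half-face be direct for $O'$, and let $O$ be its other octant. Let $k$ be
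the letter of $O$ which does not occur in it. If a step of the half-face leaves
$u$ at time $t$ in $O$, then its time in $O'$ is $\pm(t-2u_k)+c$. The sign and
the constant $c$ depend only on the face. The free steps all have the same
parity, so a free step of index $n$ in $O$ has index $\iota(n-u_k)$ in $O'$,
for a fixed isometry $\iota$ of $\Z$. Hence the direct rule of $O'$ is a skew
rule for $O$, given by a copy of the basic sequence that $O'$ uses on this
half-face. We choose it as the rule of $O$.

Finally, we must check that the rule on $\hf21$ is given by a copy of $f$.
\begin{itemize}
\item For $O_1$, it is $\hf yx$. This is $\hf23$ in $O_2$, sorted by $V$.
\item For $O_2$, it is $\hf yz$. This is $\hf32$ in $O_4$, sorted by $Y^W$.
\item For $O_3$, it is $\hf zx$. This is $\hf13$ in $O_2$, sorted by $V$.
\item For $O_4$, it is $\hf zx$. This is $\hf31$ in $O_1$, sorted by $X^W$.
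\end{itemize}
These are the sequences $f$ of the first table.
\end{proof}

We can now state the main result, which is a three-dimensional counterpart of
Theorem~\ref{thm:plane}.

\begin{theorem}[\bf Sublinear error in dimension three]\label{thm:main}
There are a consistent digital segment system $S$ in $\Z^3$ and absolute
constants $C,\delta>0$ such that, for all $p,q\in\Z^3$, the Hausdorff distance
between $S(p,q)$ and the Euclidean segment $[p,q]$ is at most
$C\,\Vert p-q\Vert_1^{1-\delta}$.
\end{theorem}

\begin{proof}
Choose the rules as in Lemma~\ref{lem:faces}, and let $\cO_1,\ldots,\cO_4$ be
the families given by Proposition~\ref{prop:octant}. Put $S(p,p)=\{p\}$. If
$p\neq q$, then $q-p$ or $p-q$ lies in one of the closed octants $O_i$. We let
$S(p,q)$ be the set of points of the unique path of $\cO_i$ between $p$ and $q$.

This does not depend on the choice of $i$. If $p$ and $q$ differ in three
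coordinates, there is only one choice. If they differ in one coordinate, the
path is straight. If they differ in two, there are two choices. By
Lemma~\ref{lem:faces} and Proposition~\ref{prop:octant}(iii), the two families
contain the same paths in their common face, so they give the same result.

Axioms (S1) and (S2) hold by construction, and (S5) holds because each
coordinate is monotone along each path. By Proposition~\ref{prop:octant}(i), a
subpath of a path of $\cO_i$ is in $\cO_i$, and is therefore the segment between
its ends. This gives (S3). The same statement allows us to add a step beyond
$q$, which gives (S4).

Let $N=\Vert p-q\Vert_1\geq1$. By Proposition~\ref{prop:octant}(iv), the
$\ell$-th point of $S(p,q)$ is within $O(N^{1-\delta})$ of
$p+\frac\ell N(q-p)$, for $0\leq\ell\leq N$. Every point of $[p,q]$ is within
distance $1$ of one of the latter points. The bound on the Hausdorff distance
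follows.
\end{proof}

\section{Appendix: Equidistribution}\label{sec:appendix}

In this section, we prove Proposition~\ref{prop:equi}. The idea is that, on the
scale of one level $j$, the lower levels are periodic and the higher levels are
almost always constant. The term $p_j$ alone then produces cancellation. We
write $\mathbf e(x)=\exp(2\pi ix)$ and $\eta=10^{-16}$.

A \emph{clock} is a map $\varphi=\nu\circ\iota\circ a$ from $\Z$ to $\Z$. Here
$\nu$ is the identity, $\nu_W$ or $\nu_V$; the map $\iota$ is an isometry; and
$a$ is the identity or an $h$-line with threshold at most $9/10$. The clock
\emph{uses} the walk $h$ if $\nu=\nu_h$ or if $a$ is an $h$-line. By
Lemma~\ref{lem:valley}(i), any $2G$ consecutive edges of $a$ include a rising
one. In particular, $a$ takes each value $O(1)$ times.

\begin{lemma}\label{lem:weyl}
Let $w_1,w_2$ be two different walks among $W,V,X,Y$, and let
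$\varphi_1,\varphi_2$ be clocks which do not use $w_1$. Let $r_1,r_2\in\Z$ with
$r_1\neq0$, and put
\[
F(n)=\mathbf e\bigl(\alpha r_1w_1(\varphi_1(n))+\alpha r_2w_2(\varphi_2(n))\bigr).
\]
Then $\sum_{n\in I}F(n)=O(|r_1|\,m^{1-\eta})$ for every interval $I$ of $m\geq1$
integers.
\end{lemma}

\begin{proof}
We may assume that $m\geq L_{30}$. Let $j$ be the largest level of $w_1$ with
$L_{j+1}\leq m$. Then $j\geq15$ and $m<L_{j+5}$, so that
$H_j\geq L_{j-11}>m^\eta$. Put
\[
q_0=L_{j-1}^2,\qquad q=q_0^2,\qquad Z=2H_jL_j,\qquad R=qZ .
\]
The number $q_0$ is at least $2G$ and is a multiple of the periods of all levels
below $j$ of all four walks. Also $q\leq L_j$ and $R\leq L_j^3$.

Write $\varphi_i=\nu_i\circ\iota_i\circ a_i$ for $i=1,2$. Call $n$ \emph{good}
if the three points $n$, $\iota_1(a_1(n))$ and $\iota_2(a_2(n))$ are at distance
more than $R+2G$ from every multiple of $L_{j+1}$, and if $n$ is at distance
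more than $R$ from the point $n_*$ of each line $a_i$. The maps
$\iota_i\circ a_i$ are monotone, have steps at most one, and take each value
$O(1)$ times. As $m\geq L_{j+1}$, all but $O(mR/L_{j+1})$ elements of $I$ are
good.

Let $n$ be good and let $0\leq k<Z$. On the intervals of radius $R+2G$ around
the three points above, all terms of level greater than $j$ are constant. On
these intervals, $w_1-p_j$ and the three other walks therefore have period
$q_0$. It follows that the increments of $a_i$ have period $q_0$ on $[n,n+R]$.
Hence
\[
a_i(n+kq)=a_i(n)+kq_0J_i,\qquad\text{where }
J_i=a_i(n+q_0)-a_i(n)\in\{1,\ldots,q_0\}.
\]
The difference $\nu_h(x)-x$ is determined by the values of $h$ on
$[x-2G,x+G]$, so it also has period $q_0$ in the range considered. We obtain
\[
\varphi_i(n+kq)=\varphi_i(n)+k\Delta_i,\qquad\Delta_i=\pm q_0J_i .
\]
Both $\Delta_i$ are multiples of $q_0$. Consequently,
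\[
F(n+kq)=c_n\,\mathbf e\bigl(\alpha r_1\,p_j(\varphi_1(n)+k\Delta_1)\bigr),
\]
where $|c_n|=1$ and $c_n$ does not depend on $k$.

The period $Z$ of $p_j$ is a power of two, and $0<|\Delta_1|\leq L_j$. Thus
$\gcd(\Delta_1,Z)$ divides $L_j$. As $k$ runs from $0$ to $Z-1$, the integer
$\varphi_1(n)+k\Delta_1$ runs uniformly modulo $Z$ over a residue class modulo
this gcd. So $p_j$ takes each of the values $0,\ldots,H_j-1$ equally often. By
Lemma~\ref{lem:rotation}(ii),
\[
\Bigl|\frac1Z\sum_{k=0}^{Z-1}F(n+kq)\Bigr|
=\Bigl|\frac1{H_j}\sum_{u=0}^{H_j-1}\mathbf e(\alpha r_1u)\Bigr|
\leq\frac1{2H_j\Vert r_1\alpha\Vert}=O\Bigl(\frac{|r_1|}{H_j}\Bigr).
\]
Shifting $I$ by at most $R$ changes the sum of $F$ by $O(R)$. Averaging over the
shifts $kq$ gives
\[
\sum_{n\in I}F(n)=\sum_{n\in I}\frac1Z\sum_{k=0}^{Z-1}F(n+kq)+O(R)
=O\Bigl(\frac{m|r_1|}{H_j}+\frac{mR}{L_{j+1}}\Bigr).
\]
Since $L_{j+1}/R\geq H_j>m^\eta$, the lemma follows.
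\end{proof}

We recall the Erd\H os--Tur\'an--Koksma inequality \cite[Theorem 1.21]{DT97} in
dimension $D\in\{1,2\}$. Let $\xi_1,\ldots,\xi_m\in[0,1)^D$ and let $K\geq1$ be
an integer. The number of these points in any axis-parallel box of $[0,1]^D$
differs from $m$ times its volume by
\[
O\Biggl(\frac mK+\sum_{\substack{r\in\Z^D\\0<\Vert r\Vert_\infty\leq K}}
\frac{\bigl|\sum_{n=1}^m\mathbf e(r\cdot\xi_n)\bigr|}
{\prod_i\max(1,|r_i|)}\Biggr).
\]
The bound does not depend on which parts of its boundary the box contains.

\begin{proof}[Proof of Proposition~\ref{prop:equi}]
(i) A basic sequence has the form $w_1\circ\varphi_1$, where the clock
$\varphi_1$ does not use $w_1$. We apply Lemma~\ref{lem:weyl} with $r_2=0$, and
then the inequality above with $D=1$ and $K=\lceil m^{\eta/2}\rceil$. The error
is $O(m^{1-\eta/2})$.

(ii) After reflecting $\Pi$ if necessary, we may assume that
$A=\bar f\circ\iota$. The points to be counted are then
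\[
\bigl(\{\alpha w_1(\varphi_1(n))\},\ \{\alpha w_2(\varphi_2(n))\}\bigr),
\]
where $\varphi_1,\varphi_2$ are clocks. For the three triples, in the order in
which they were listed, $(w_1,w_2)$ is $(V,X)$, $(Y,X)$ and $(X,Y)$. The clocks
use only $W$ in the first and third cases, and only $W$ and $V$ in the second.
So they use neither $w_1$ nor $w_2$, and Lemma~\ref{lem:weyl} applies with the
two walks in either order.

Every term of the sum in the Erd\H os--Tur\'an--Koksma inequality is therefore
$O(m^{1-\eta})$. Taking $K=\lceil m^{\eta/3}\rceil$, we get the error
$O(m^{1-\eta/3})$ for boxes. Cut the unit square into $M^2$ equal squares, where
$M=\lceil m^{\eta/9}\rceil$. The boundary of $\Pi$ meets $O(M)$ of them. The
error for $\Pi$ is thus
\[
O\bigl(M^2m^{1-\eta/3}+m/M\bigr)=O(m^{1-\eta/9}),
\]
and $\eta/9>\delta$.
\end{proof}

\begin{thebibliography}{CKNT09}

\bibitem[BLRS08]{BLRS08}
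Jean Berstel, Aaron Lauve, Christophe Reutenauer, and Franco Saliola.
\newblock {\em Combinatorics on Words: Christoffel Words and Repetitions in
Words}, volume~27 of {\em CRM Monograph Series}.
\newblock American Mathematical Society, 2008.

\bibitem[CG15]{CG15}
Iffat Chowdhury and Matt Gibson.
\newblock A characterization of consistent digital line segments in $\Z^2$.
\newblock In {\em Algorithms -- ESA 2015}, volume 9294 of {\em Lecture Notes in
Comput. Sci.} Springer, 2015.

\bibitem[CG16]{CG16}
Iffat Chowdhury and Matt Gibson.
\newblock Constructing consistent digital line segments.
\newblock In {\em LATIN 2016: Theoretical Informatics}, volume 9644 of {\em
Lecture Notes in Comput. Sci.} Springer, 2016.

\bibitem[CK18]{CK18}
Man-Kwun Chiu and Matias Korman.
\newblock High dimensional consistent digital segments.
\newblock {\em SIAM J. Discrete Math.}, 32(4):2566--2590, 2018.

\bibitem[CKNT09]{CKNT09}
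Jinhee Chun, Matias Korman, Martin N\"ollenburg, and Takeshi Tokuyama.
\newblock Consistent digital rays.
\newblock {\em Discrete Comput. Geom.}, 42(3):359--378, 2009.

\bibitem[CKST22]{CKST22}
Man-Kwun Chiu, Matias Korman, Martin Suderland, and Takeshi Tokuyama.
\newblock Distance bounds for high dimensional consistent digital rays and 2-D
partially-consistent digital rays.
\newblock {\em Discrete Comput. Geom.}, 68(3):902--944, 2022.

\bibitem[CPS12]{CPS12}
Tobias Christ, D\"om\"ot\"or P\'alv\"olgyi, and Milo\v s Stojakovi\'c.
\newblock Consistent digital line segments.
\newblock {\em Discrete Comput. Geom.}, 47(4):691--710, 2012.

\bibitem[DT97]{DT97}
Michael Drmota and Robert F. Tichy.
\newblock {\em Sequences, Discrepancies and Applications}, volume 1651 of {\em
Lecture Notes in Mathematics}.
\newblock Springer, Berlin, 1997.

\bibitem[KR04]{KR04}
Reinhard Klette and Azriel Rosenfeld.
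\newblock Digital straightness---a review.
\newblock {\em Discrete Appl. Math.}, 139(1-3):197--230, 2004.

\bibitem[LR15]{LR15}
S\'ebastien Labb\'e and Christophe Reutenauer.
\newblock A $d$-dimensional extension of Christoffel words.
\newblock {\em Discrete Comput. Geom.}, 54(1):152--181, 2015.
\newblock arXiv:1404.4021.

\bibitem[Lub88]{Lub88}
Michael G. Luby.
\newblock Grid geometries which preserve properties of Euclidean geometry: a
study of graphics line drawing algorithms.
\newblock In {\em Theoretical Foundations of Computer Graphics and CAD}, pages
397--432. Springer, Berlin, 1988.

\end{thebibliography}

\end{document}
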